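\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{principle}[theorem]{Principle}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\RA}{\mathbf{A}_k}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
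\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\FM}{\mathfrak{M}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\dist}{dist}

\title[Purity of equidistribution for group compactifications]{Purity of equidistribution and the geometric sieve for compactifications of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an Ekedahl-type geometric sieve for rational points of bounded anticanonical height on smooth proper bi-equivariant compactifications of connected linear algebraic groups over number fields, and on one-sided compactifications of unipotent groups. It follows that Manin--Peyre equidistribution on these varieties survives the removal of any closed subset of codimension at least two. Huang proved this for split toric varieties over $\BQ$ with globally generated anticanonical bundle. Our proof combines adelic volume bounds with a resampling argument and the larger sieve. As an application we count everywhere locally soluble fibres in families over such bases.
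\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Background and main theorem}
Manin's conjecture predicts the number of rational points of bounded height on a Fano variety. Peyre \cite{Peyre} refined it to a statement about their distribution in the adelic space. Let $X$ be an almost-Fano variety over a number field $k$ (see \cite[\S2.6]{Huang}), and let $r$ be the rank of $\Pic(X)$. An adelic norm on $K_X^{-1}$ defines a height $H$ and a Tamagawa measure on $X(\RA)$. We write $\omega$ for the restriction of this measure to the Brauer--Manin set $X(\RA)^{\Br}$. Given a thin set $\Theta\subset X(k)$, put
\[
\mu_B:=\frac{1}{\alpha(X)\beta(X)B(\log B)^{r-1}}\sum_{P\in X(k)\setminus\Theta,\ H(P)\leqslant B}[P],
\]
where $[P]$ is the Dirac mass at $P$, $\alpha(X)$ is Peyre's effective cone constant and $\beta(X)=\#H^1(k,\Pic(X_{\overline k}))$.

\begin{principle}[Manin--Peyre equidistribution]\label{prin:MP}
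For a suitable thin set $\Theta$, the measures $\mu_B$ converge weakly to $\omega$ as $B\to\infty$.
\end{principle}

Huang \cite[Principle 1.3]{Huang} proposed the following quantitative form of the arithmetic purity of strong approximation.

\begin{principle}[Purity of equidistribution]\label{prin:purity}
Assume that Principle \ref{prin:MP} holds for $X$ and $\Theta$. Let $W\subset X$ be open with complement of codimension at least two. Then the restrictions of $\mu_B$ to $W(\RA)^{\Br}$ converge weakly, for the adelic topology of $W$, to the restriction of $\omega$.
\end{principle}

The basic open sets of $W(\RA)$ impose conditions at infinitely many places, so this does not follow formally from Principle \ref{prin:MP}. The Main Theorem of \cite{Huang} establishes both principles for smooth proper split toric varieties over $\BQ$ with $K_X^{-1}$ globally generated.

Principle \ref{prin:MP} is now known much more widely, with $\Theta$ the set of rational points outside the open orbit. Building on \cite{BT}, Santens \cite[Theorem 1.2 with $D=\varnothing$]{Santens} proves Manin's conjecture with Peyre's constant for all anticanonical heights on all smooth proper toric varieties. By Peyre's criterion \cite[\S3, \S5]{Peyre} this gives Principle \ref{prin:MP}. Compactifications of vector groups and wonderful compactifications are treated in \cite{CLT,GMO}. A recent preprint of Takloo-Bighash, Tanimoto and Tschinkel \cite[Theorem 2]{TTT} proves Principle \ref{prin:MP} for smooth projective equivariant compactifications of unipotent groups, of connected semisimple groups, and, if the boundary has geometrically strict normal crossings, of connected solvable groups. These theorems concern continuous functions on $X(\RA)$ and do not give Principle \ref{prin:purity}.

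We work with the following varieties.

\begin{setting}\label{setting}
Let $G$ be a connected linear algebraic group over a number field $k$. Let $X$ be a smooth proper $k$-variety which contains $G$ as a dense open subset and to which the left translation action of $G$ extends. Assume that
\begin{itemize}
\item[(a)] the right translation action also extends ($X$ is \emph{bi-equivariant}), or
\item[(b)] $G$ is unipotent.
\end{itemize}
\end{setting}

Such an $X$ is geometrically rational, its rational points are Zariski dense and $K_X^{-1}$ is big. We make no assumption on splitness, projectivity, global generation or the singularities of the boundary.

\begin{mainthm}
Principle \ref{prin:purity} holds for every $X$ as in Setting \ref{setting}. Consequently, by \cite{Santens,TTT}, Principles \ref{prin:MP} and \ref{prin:purity} both hold, over every number field and with $\Theta=(X\setminus G)(k)$, for
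\begin{enumerate}
\item all smooth proper toric varieties;
\item all smooth projective equivariant compactifications of unipotent groups;
\item all smooth projective bi-equivariant compactifications of connected semisimple groups, and those of connected solvable groups whose boundary has geometrically strict normal crossings.
\end{enumerate}
\end{mainthm}

Case (1) removes the hypotheses on the ground field, the torus and $K_X^{-1}$ from Huang's theorem. For toric varieties the qualitative statement, that $W(k)$ is dense in $W(\RA)^{\Br}$, is known from \cite{Chen,WXZ}. The proof of the first assertion of the Main Theorem does not use \cite{Santens} or \cite{TTT}.

\subsection{Results on the geometric sieve}
Let $\CX$ be a proper model of $X$ over a ring $\CO_S$ of $S$-integers, and let $q_v$ denote the norm of a finite place $v$. The Main Theorem is deduced from the following estimate, which does not assume Principle \ref{prin:MP}.

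\begin{theorem}[Geometric sieve]\label{thm:sieve}
Let $X$ be as in Setting \ref{setting}. Let $Z\subset X$ be closed of codimension at least two, with closure $\CZ$ in $\CX$. For every $\varepsilon>0$, uniformly in $B,N\geqslant3$,
\begin{multline*}
\#\{P\in G(k):H(P)\leqslant B,\ P\bmod v\in\CZ(\BF_v)\text{ for some }v\notin S\text{ with }q_v\geqslant N\}\\
\ll\frac{B(\log B)^{r-1}}{(\log N)^{1-\varepsilon}}+B(\log B)^{r-2+\varepsilon}.
\end{multline*}
\end{theorem}

The first sieve of this kind is due to Ekedahl \cite{Ekedahl}. See \cite{PS,BBL} for affine and projective spaces, and \cite{BHB,CH} for quadrics. The closest earlier result is \cite[Theorem 1.5]{Huang}, which gives the bound $B(\log B)^{r-1}/(N\log N)+B(\log B)^{r-2}\log\log B$ for the split toric varieties considered there.

\begin{remarks}\hfill
\begin{enumerate}
\item When $N$ is a small power of $B$, Theorem \ref{thm:sieve} is in general optimal up to $\varepsilon$. Take $X=\mathbb P^1_\BQ\times\mathbb P^1_\BQ$, $Z=\{(1,1)\}$ and $N=B^{1/4}$. The points $(1,a/b)$ for which $a-b$ has a prime factor $\geqslant N$ contribute $\gg B=B(\log B)^{r-2}$.
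\item On the varieties covered by Huang, his bound is sharper than ours, especially in $N$. For fixed $N$, Principle \ref{prin:MP} and the Main Theorem show that the limiting proportion is $O(1/(N\log N))$. We do not obtain this saving uniformly in $B$.
\item We do not treat one-sided compactifications of general groups, or general homogeneous spaces. Hypothesis (a) or (b) is needed for Lemmas \ref{le:coset} and \ref{le:shapes} and to bound the number of non-generic points.
\end{enumerate}
\end{remarks}

\subsection{Application to rational points arising from fibrations}
A scheme of finite type over a field of characteristic zero is \emph{pseudo-split} if each element of the absolute Galois group fixes some geometric irreducible component of multiplicity one. The next result extends \cite[Theorem 1.6 (2b)]{Huang}.

\begin{theorem}\label{thm:fibration}
Let $X$ be as in Setting \ref{setting} and satisfy Principle \ref{prin:MP}. Let $f:Y\to X$ be a dominant morphism from a smooth proper geometrically integral variety. Assume that the generic fibre is geometrically integral and that the fibres over points of codimension one are pseudo-split. Then
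\[
\lim_{B\to\infty}\mu_B\big(f(Y(\RA))\big)=\omega\big(f(Y(\RA))\big).
\]
The limit is positive if and only if $f(Y(\RA))$ meets $X(\RA)^{\Br}$.
\end{theorem}

\subsection{Methods and strategy}
Huang lifts points to the universal torsor, an open subset of affine space, and applies Ekedahl's sieve in boxes. For a general group we have no such parametrisation and no error term for congruence conditions. We proceed as follows.

\subsubsection{Contacts with the boundary}
Thickening rational points in $G(\RA)$ bounds their number by a volume. This shows that most points meet each boundary divisor transversally at primes of many different sizes. The volume computations are in the manner of \cite{CLT,CLT2}, and the separation of transversal contacts from the others is also used in \cite[\S3]{TTT}.

\subsubsection{Clusters and resampling}
Varying a bounded number of these contacts produces a \emph{cluster} of points of comparable height. We show that clusters do not concentrate on subvarieties. The induction on dimension, through the stabiliser of the subvariety, is in the spirit of Larsen and Pink \cite{LP}. We then show that a random point of bounded height is distributed like $\delta_1\cdots\delta_bP$. Here, given $P$, the $\delta_j\in G(k)$ are independent, have small height, and rarely lie on any given hypersurface of small degree.

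\subsubsection{Sieving a random product}
Large primes are treated with an auxiliary polynomial. It rests on the fact that $K$ translates of $Z$ lie on a hypersurface of degree $O(K^{1/2})$. For the other primes we use Gallagher's larger sieve \cite{Gallagher} in a determinant form, and strengthen it by multiplying three independent factors. The combination of the larger sieve with random Bombieri--Pila determinants is due to Helfgott and Venkatesh \cite{HV}, and its combination with Siegel's lemma to Walsh \cite{Walsh}. Interpolation and convolution also appear, for a different purpose, in \cite[Part V]{TTT}.

\subsection{Structure of the article}
In \S\ref{se:notation} we fix notation and prove local estimates. The volume bounds are in \S\ref{se:volume}. In \S\ref{se:cluster} we count the points of a cluster on a subvariety, and in \S\ref{se:resampling} we prove the resampling theorem. Theorem \ref{thm:sieve} is proved in \S\ref{se:sieve}. The Main Theorem and Theorem \ref{thm:fibration} are deduced in \S\ref{se:app}.

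\section{Terminology and local estimates}\label{se:notation}
\subsection{Notation and conventions}
From now on $X$ is as in Setting \ref{setting}. If both (a) and (b) hold, we regard $X$ as being in case (a). We assume $d:=\dim X\geqslant2$, since otherwise $Z$ is empty. We write
\[
\FB:=B(\log B)^{r-1}.
\]
Implied constants may depend on $X,H,Z,\varepsilon$ and on choices which are fixed once and for all. Random elements of finite sets are always uniformly distributed and independent.

Absolute values are normalised so that the product formula holds. For finite $v$, we write $\CO_v,\mathfrak m_v,\BF_v$ for the valuation ring, its maximal ideal and its residue field. For a vector or matrix $x$, let $\|x\|_v$ be the largest absolute value of an entry. The \emph{size} of a vector or matrix over $k$ is $\sz(x):=\prod_v\max(1,\|x\|_v)$.

We use the following standard facts, in which $T\geqslant2$ and the number of entries is bounded. There are at most $T^{O(1)}$ vectors of size $\leqslant T$. Sums, products and quotients of boundedly many numbers of size $\leqslant T$ have size $\leqslant T^{O(1)}$, and so do the eigenvalues in $k$ of a matrix of size $\leqslant T$. For $x\in k^\times$ and either sign,
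\begin{equation}\label{eq:product}
\sum_{v\text{ finite}}\max(0,\pm\ord_vx)\log q_v\leqslant\log\sz(x).
\end{equation}
In particular, the non-zero entries of a vector of size $<q_v$ are units at $v$.

Fix a closed embedding $G\subset\operatorname{SL}_n$. Let $k[G]_t$ be the space of functions on $G$ given by polynomials of degree $\leqslant t$ in the matrix entries. It is stable under left and right translations. We fix a basis $\FM_t$ of it consisting of monomials of degree $\leqslant t$, and put $s_t:=\#\FM_t$. For integers $t\geqslant1$ we have $t\leqslant s_t\asymp t^d$.

\subsection{Boundary divisors and heights}
Since $G$ is affine, $X\setminus G$ is a divisor. Let $D_\alpha$, $\alpha\in\CA$, be its irreducible components over $k$. Let $D_\alpha^\circ$ be the part of $D_\alpha$ where $X\setminus G$ is smooth. It is geometrically integral over its field of constants $k_\alpha$.

Right invariant vector fields generate left translations, so they extend to $X$ and are tangent to each $D_\alpha$. Hence a right invariant volume form has divisor $-\sum_\alpha\rho_\alpha D_\alpha$ with all $\rho_\alpha\geqslant1$. Put $\rho=(\rho_\alpha)$.

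We enlarge $S$ finitely many times, without further comment, so that all fixed objects and the identities between them spread out over $\CO_S$. This does not affect Theorem \ref{thm:sieve} for large $N$. In particular $\CX$ is smooth, and the complement of the closure of the boundary is a smooth closed subgroup scheme $\CG\subset\operatorname{SL}_n$ acting on $\CX$. For $v\notin S$ let $K_v:=\CG(\CO_v)$, and let $K^S:=\prod_{v\notin S}K_v$. A subset of $G(k_v)$ is \emph{left} (resp.\ \emph{right}) \emph{invariant} if it is stable under left (resp.\ right) multiplication by $K_v$.

Choose local Weil functions $\lambda_{\alpha,v}:G(k_v)\to\BR_{\geqslant0}$ for $D_\alpha$. For $v\notin S$ we take $\lambda_{\alpha,v}=n_{\alpha,v}\log q_v$, where $n_{\alpha,v}$ is the intersection multiplicity with the closure of $D_\alpha$. Put
\[
\lambda_v:=(\lambda_{\alpha,v})_\alpha,\qquad\lambda:=\sum_v\lambda_v:G(\RA)\to\BR_{\geqslant0}^\CA.
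\]
Since $D_\alpha$ is $G$-stable and $X$ is proper, left multiplication by a fixed compact subset of $G(k_S)\times K^S$ changes $\lambda$ by $O(1)$. Here $k_S=\prod_{v\in S}k_v$.

Let $U\subset\BR^\CA$ be the annihilator of the principal divisors supported on the boundary. The group $\Pic(G)$ is finite \cite[Lemme 6.9]{Sansuc}, so $\dim U=r$. No non-zero effective divisor is principal, so neither $\langle\rho,\cdot\rangle$ nor any coordinate vanishes identically on $U$. For $P\in G(k)$, the usual properties of Weil functions give
\begin{equation}\label{eq:height}
\begin{gathered}
\log H(P)=\langle\rho,\lambda(P)\rangle+O(1),\qquad\dist(\lambda(P),U)=O(1),\\
\log\sz(P)\ll1+\langle\rho,\lambda(P)\rangle.
\end{gathered}
\end{equation}

Finally, fix a neighbourhood $\Omega=\Omega_\infty\times\Omega_f$ of $1$ in $G(k_S)$ as follows. The factor $\Omega_f$ at the finite places is a compact open subgroup. The factor $\Omega_\infty$ is the intersection of $G(k\otimes\BR)$ with an open Euclidean ball in the space of matrices. Since $\CG(\CO_S)$ is discrete, we can arrange that $\Omega\Omega^{-1}\cap\CG(\CO_S)=\{1\}$. Let $\Omega_0$ be a compact neighbourhood of $1$ with $\Omega_0^{-1}\Omega_0\subset\Omega$.

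\subsection{Local measures}
Let $\vol$ denote right Haar measure on $G(k_v)$ and on $G(\RA)$, with $\vol(K_v)=1$. Define
\[
\tau_v:=e^{-\langle\rho,\lambda_v\rangle}\vol\quad\text{on }G(k_v),\qquad\tau:=e^{-\langle\rho,\lambda\rangle}\vol\quad\text{on }G(\RA).
\]
Then $\tau_v$ is a local Tamagawa measure on $X(k_v)$, so it is finite. For $v\notin S$ it is the model measure of $\CX$, scaled so that $\tau_v(K_v)=1$.

For $v\notin S$, let $E_{\alpha,v}$ be the set of $g\in G(k_v)$ which reduce into the model of $D_\alpha^\circ$ and satisfy $n_{\alpha,v}(g)=1$. Let $F_v$ be the complement of $K_v\sqcup\bigsqcup_\alpha E_{\alpha,v}$. These sets are left invariant, and in case (a) they are also right invariant. There is a positive integer $c$ such that
\begin{equation}\label{eq:norm}
\|g^{\pm1}\|_v\leqslant q_v^c\qquad(g\in E_{\alpha,v}).
\end{equation}
Let $a_\alpha(v)$ be the number of places of $k_\alpha$ of residue degree one over $v$. The Lang--Weil estimates give
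\begin{equation}\label{eq:LW}
\tau_v(E_{\alpha,v})=\frac{a_\alpha(v)}{q_v}\big(1+O(q_v^{-1/2})\big),\qquad\tau_v(F_v)\ll q_v^{-2}.
\end{equation}
By Mertens' theorem for $k_\alpha$,
\begin{equation}\label{eq:Mertens}
\sum_{v\notin S,\ q_v\leqslant y}\tau_v(E_{\alpha,v})=\log\log y+O(1)\qquad(y\geqslant2).
\end{equation}
We also have
\begin{equation}\label{eq:moment}
\sum_{v\in S}\int|\lambda_v|\,d\tau_v+\sum_{v\notin S}\int_{F_v}|\lambda_v|\,d\tau_v<\infty.
\end{equation}
Indeed, on a log resolution of $(X,X\setminus G)$ each $D_\alpha$ pulls back to a divisor given by a monomial in local coordinates. So $\lambda_v$ is integrable for every $v$. For almost all $v$ the pull-back of $\tau_v$ is at most a fixed multiple of the model measure of the resolution, whence $\int n_{\alpha,v}^4\,d\tau_v\ll1$. H\"older's inequality now gives $\int_{F_v}|\lambda_v|\,d\tau_v\ll q_v^{-3/2}\log q_v$.

\begin{lemma}\label{le:val}
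Let $\CL\subset k[G]$ be a finite-dimensional subspace, in which sizes are measured using a fixed basis. There is $\eta_0>0$ such that the following holds for $q_v$ large, $\alpha\in\CA$, and every non-zero $f\in\CL$ of size $\leqslant q_v^{\eta_0}$. Write $o$ for the order of $f$ along $D_\alpha$.
\begin{enumerate}
\item We have $\tau_v\{g\in E_{\alpha,v}:|f(g)|_v\neq q_v^{-o}\}\ll q_v^{-2}$.
\item If $o<0$, then $\tau_v\{g\in E_{\alpha,v}:f(g)\in y+\CO_v\}\ll q_v^{-2}$ for every $y\in k_v$.
\end{enumerate}
The implied constants are independent of $f$, $v$ and $y$.
\end{lemma}
\begin{proof}
Fix an affine open $X'\subset X$ which meets $D_\alpha$, and in which the boundary is a smooth part $D'$ of $D_\alpha$ with equation $z=0$. Choose a basis $f_i=z^{o_i}\phi_i$ of $\CL$ adapted to the filtration by order along $D_\alpha$. Thus $\phi_i\in k[X']$, and the restrictions to $D'$ of the $\phi_i$ with a given $o_i$ are linearly independent over $k$. Let $(\psi_j)$ be a basis of the $k_\alpha$-span of all the $\phi_i|_{D'}$. Modulo almost all primes of $k_\alpha$, the variety $D'$ remains geometrically integral and the $\psi_j$ remain linearly independent.

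Now $f=z^o\phi$ with $\phi|_{D'}=\sum b_j\psi_j\neq0$. The coordinates of $f$ in the basis $(f_i)$, and the $b_j\in k_\alpha$, have size $\ll q_v^{O(\eta_0)}$. So for small $\eta_0$ the function $\phi$ is $v$-integral, and each non-zero $b_j$ is a unit at all places above $v$. By B\'ezout's theorem, $\phi$ has $O(q_v^{d-2})$ zeros on $D'(\BF_v)$. There are also only $O(q_v^{d-2})$ points of $D_\alpha^\circ(\BF_v)$ outside $D'$. The residue discs of all these points have total measure $O(q_v^{-2})$.

On the rest of $E_{\alpha,v}$ we have $|\phi|_v=1$ and $|z|_v=q_v^{-1}$, which proves (1). If $o<0$, then on each remaining disc the condition $f(g)\in y+\CO_v$ leaves at most $|o|$ values for $z(g)$ modulo $\mathfrak m_v^2$. This proves (2).
\end{proof}

\section{Upper bounds via adelic volumes}\label{se:volume}
For $C\geqslant1$ put
\[
\mathbf B_C:=\{g\in G(\RA):\langle\rho,\lambda(g)\rangle\leqslant\log B+C,\ \dist(\lambda(g),U)\leqslant C\}.
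\]

\begin{proposition}\label{prop:volume}
Let $\CV$ be a finite set of places outside $S$, and let $N_v\subset G(k_v)$, $v\in\CV$, be left invariant. Then both
\[
\vol\{g\in\mathbf B_C:g_v\in N_v\ (v\in\CV)\}\quad\text{and}\quad\#\{P\in G(k):H(P)\leqslant CB,\ P\in N_v\ (v\in\CV)\}
\]
are $\ll_C\FB\prod_{v\in\CV}\tau_v(N_v)$. In case (a), the second bound also holds if the $N_v$ are all right invariant instead.
\end{proposition}

\subsection{Windows and ladders}
We partition the places of norm at least a large constant $R_0$, a power of two, into \emph{windows}. Each window has a \emph{scale} $R$, and its places satisfy $R\leqslant q_v<2R$.

In case (b), a window is a single place $v$, of scale $q_v$. In case (a), for each power of two $R\geqslant R_0$, we distribute the places with $R\leqslant q_v<2R$ among $\lceil R^{1/3}\rceil$ windows of scale $R$. By Chebotarev's theorem we can arrange that each has $O(R^{2/3})$ places, at least $R^{1/2}$ of which split completely in every $k_\alpha$.

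Fix a sequence $\alpha_1,\alpha_2,\ldots$ of period $\#\CA$ which runs through $\CA$. Let $\Lambda\geqslant2$ be a constant. In \S\S\ref{se:cluster}--\ref{se:resampling} it is required to be large in terms of $X$.

\begin{definition}
A \emph{ladder} of length $m$ is a sequence of windows $\CV_1,\ldots,\CV_m$ whose scales satisfy $R_{i+1}\geqslant R_i^\Lambda$. Its \emph{weight} is
\[
\varpi:=\prod_{i=1}^m\sum_{v\in\CV_i}q_v^{-1}.
\]
An element $g\in G(\RA)$ \emph{fits} the ladder if for each $i$ there is a place $v_i(g)\in\CV_i$ such that $g_v\in E_{\alpha_i,v}$ for $v=v_i(g)$, and $g_v\in K_v$ for all other $v\in\CV_i$.
\end{definition}

\begin{proposition}\label{prop:ladder}
Given $m$ and $\varepsilon>0$, there is $\kappa\in(0,1)$ with the following property. For $3\leqslant T\leqslant B$, all but $O(\FB(\log T)^{-1+\varepsilon})$ points of $G(k)$ of height $\leqslant B$ fit a ladder of length $m$ with
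\[
\exp((\log T)^\kappa)\leqslant R_1,\qquad R_m\leqslant T.
\]
\end{proposition}

\subsection{Ingredients of the proofs}
The sets $(\Omega_0\times K^S)P$, $P\in G(k)$, are disjoint and have the same volume. Hence, by \eqref{eq:height}, every $\mathbf S\subset G(\RA)$ which is stable under left multiplication by $G(k_S)\times K^S$ satisfies
\begin{equation}\label{eq:thick}
\#\{P\in G(k)\cap\mathbf S:H(P)\leqslant CB\}\ll\vol(\mathbf S\cap\mathbf B_{C'}),
\end{equation}
where $C'$ depends only on $C$.

Let $x$ run over the points of $\mathbb Z_{\geqslant0}^\CA$ whose cube $x+[0,1]^\CA$ meets $\lambda(\mathbf B_C)$. Then
\begin{equation}\label{eq:cubes}
\sum_xe^{\langle\rho,x\rangle}\ll\FB,\qquad\sum_x\frac{e^{\langle\rho,x\rangle}}{1+x_\alpha}\ll\FB\frac{\log\log B}{\log B}.
\end{equation}
To see this, consider the $x$ with $y-1\leqslant\langle\rho,x\rangle<y$, where $y\geqslant1$ is an integer. They are $O(y)$ and lie within $O(1)$ of $U$, so there are $O(y^{r-1})$ of them. If $x_\alpha$ and $\langle\rho,x\rangle$ are independent linear forms on $U$, each value of $x_\alpha$ occurs $O(y^{r-2})$ times. Otherwise the two forms are non-zero and proportional on $U$, so $1+x_\alpha\gg y$. In both cases $\sum(1+x_\alpha)^{-1}\ll y^{r-2}\log2y$. Summing over $y\leqslant\log B+O(1)$ gives \eqref{eq:cubes}.

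\begin{lemma}\label{le:cube}
Let $\CP_\alpha$, $\alpha\in\CA$, be sets of places outside $S$. Let $\mathbf S$ be the set of $g\in G(\RA)$ with $g_v\notin E_{\alpha,v}$ whenever $v\in\CP_\alpha$. Then
\[
\lambda_*(\tau|_{\mathbf S})\leqslant\nu_0*\bigotimes_\alpha\nu_\alpha.
\]
Here $\nu_0$ is a fixed measure on $\BR^\CA$ with $\int(1+|x|)\,d\nu_0<\infty$, and the $\nu_\alpha$ are measures on $\BR_{\geqslant0}$ with
\[
\nu_\alpha([y,y+1])\ll\exp\Big(-\sum_{v\in\CP_\alpha,\ \log q_v\leqslant|y|}\tau_v(E_{\alpha,v})\Big)\qquad(y\in\BR).
\]
\end{lemma}
\begin{proof}
Let $\nu_0$ be the image under $\lambda$ of the restriction of $\tau$ to $\{g:g_v\in K_v\cup F_v\text{ for all }v\notin S\}$. Its mass and first moment are finite by \eqref{eq:LW} and \eqref{eq:moment}. Let $\nu_\alpha$ be the convolution, over $v\notin S\cup\CP_\alpha$, of the measures $[0]+\tau_v(E_{\alpha,v})[\log q_v]$. The first inequality follows by comparing local factors.

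We have $\nu_\alpha=\sum_{j\geqslant1}j^{-1}f(j)[\log j]$, where $f\geqslant0$ is multiplicative and uniformly bounded on prime powers. For such functions and $T\geqslant2$, one has $\sum_{j\leqslant T}f(j)\ll(T/\log T)\sum_{j\leqslant T}f(j)/j$ by \cite[Theorem III.3.5]{Tenenbaum}. By \eqref{eq:Mertens},
\[
\sum_{j\leqslant T}\frac{f(j)}j\leqslant\exp\Big(\sum_{v\notin S\cup\CP_\alpha,\ q_v\leqslant T}\tau_v(E_{\alpha,v})\Big)\ll(\log T)\exp\Big(-\sum_{v\in\CP_\alpha,\ q_v\leqslant T}\tau_v(E_{\alpha,v})\Big).
\]
For $y\geqslant-1$ take $T=e^{|y|+1}$. For $y<-1$ the interval has measure zero.
\end{proof}

\subsection{Proof of Proposition \ref{prop:volume}}
By Lemma \ref{le:cube} with all $\CP_\alpha$ empty, $\lambda_*\tau$ gives mass $O(1)$ to every translate of the unit cube. Since $\tau_v(K_v)=1$, this remains true, with the same constant, if the places of $\CV$ are omitted. By Fubini's theorem, the set of $g$ with $\lambda(g)\in x+[0,1]^\CA$ and $g_v\in N_v$ for $v\in\CV$ has volume $\ll e^{\langle\rho,x\rangle}\prod_{v\in\CV}\tau_v(N_v)$. Now use \eqref{eq:cubes} and \eqref{eq:thick}.

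In case (a) we may apply the same argument to the opposite group. This does not change $\tau_v$ for $v\notin S$. \qed

\subsection{Proof of Proposition \ref{prop:ladder}}
We may assume that $\varepsilon<1$ and that $L:=\log T$ is large. Fix an integer $J>m/\varepsilon$ and put $\kappa:=1/J$. For $1\leqslant j<J$ let
\[
\CP^{(j)}:=\{v:2\Lambda L^{j/J}\leqslant\log q_v<L^{(j+1)/J}\}.
\]
Call $j$ \emph{complete} for $P$ if, for every $\alpha$, there is $v\in\CP^{(j)}$ with $P\in E_{\alpha,v}$.

Suppose that $j_1<\cdots<j_m$ are complete, and choose $v_i\in\CP^{(j_i)}$ with $P\in E_{\alpha_i,v_i}$. The windows containing the $v_i$ form a ladder with the required bounds. The point $P$ fits it unless $P\notin K_v$ for two places $v$ in one window of scale $\geqslant\exp(L^\kappa)$. This cannot happen in case (b). In case (a), Proposition \ref{prop:volume} bounds the number of such $P$ by
\[
\ll\FB\sum_{R=2^i\geqslant\exp(L^\kappa)}R^{1/3}(R^{-1/3})^2\ll\FB/L.
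\]

Suppose now that fewer than $m$ indices are complete. Then there are $J-m$ indices $j$, and types $\alpha(j)$, such that $P\notin E_{\alpha(j),v}$ for all $v\in\CP^{(j)}$. There are $O(1)$ choices for these data. Fix one, and apply Lemma \ref{le:cube} with $\CP_\alpha:=\bigcup_{\alpha(j)=\alpha}\CP^{(j)}$.

The $J$ intervals $[L^{j/J},L^{(j+1)/J}]$, $0\leqslant j<J$, cover $[1,L]$, and only $m$ of them are unused. So \eqref{eq:Mertens} gives, for $y\geqslant0$,
\[
\sum_\alpha\ \sum_{v\in\CP_\alpha,\ \log q_v\leqslant y}\tau_v(E_{\alpha,v})\geqslant\log\min(L,1+y)-\frac mJ\log L-O(1).
\]
Taking $y=\min_\alpha|x_\alpha|$, we see that $\bigotimes\nu_\alpha$ gives the cube $x+[0,1]^\CA$ mass
\[
\ll\Phi(x):=L^{m/J}\Big(\frac1L+\sum_\alpha\frac1{1+|x_\alpha|}\Big).
\]
Since $\Phi(x-x')\leqslant(1+|x'|)\Phi(x)$, the same bound holds after convolution with $\nu_0$. By \eqref{eq:thick} and \eqref{eq:cubes}, the number of points in question is
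\[
\ll\FB L^{m/J}\Big(\frac1L+\frac{\log\log B}{\log B}\Big)\ll\FB L^{-1+\varepsilon}.\qed
\]

\section{Counting points of a cluster on subvarieties}\label{se:cluster}
In this section we fix a ladder which is fitted by at least one point.

\subsection{Clusters and generic points}
Let $\CE_i$ be the finite set of pairs $(v,K_vg)$ with $v\in\CV_i$ and $g\in E_{\alpha_i,v}$. A point $P$ fitting the ladder determines an element $e_i(P)\in\CE_i$. A place $v$ contributes $\vol(E_{\alpha_i,v})\asymp a_{\alpha_i}(v)R_i^{\rho_{\alpha_i}-1}$ elements to $\CE_i$. Therefore
\begin{equation}\label{eq:oneplace}
\text{in case (a), each place accounts for a proportion }O(R_i^{-1/2})\text{ of }\CE_i.
\end{equation}

\begin{definition}
Let $I$ be a set of indices. An \emph{$I$-cluster} is a set $\CC\subset G(k)$ of points fitting the ladder such that, for all $P,P'\in\CC$, the quotient $P'P^{-1}$ lies in $\Omega\Omega^{-1}$, and lies in $K_v$ for every $v\notin S\cup\bigcup_{i\in I}\CV_i$.
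\end{definition}

By the choice of $\Omega$, the map $P\mapsto(e_i(P))_{i\in I}$ is injective on $\CC$. The \emph{density} of $\CC$ is $\#\CC/\prod_{i\in I}\#\CE_i$. For $J\subset I$, fixing the $e_i(P)$ with $i\in I\setminus J$ cuts $\CC$ into $J$-clusters, which we call its \emph{$J$-slices}. The density of $\CC$ is the average of the densities of its $J$-slices, empty ones included. Whether two points of $\CC$ lie in the same $J$-slice depends only on their quotient.

By \eqref{eq:norm} and $R_{i+1}\geqslant R_i^2$, there is $c_0\geqslant1$, independent of $\Lambda$, such that
\begin{equation}\label{eq:quot}
\sz(P'P^{-1})\leqslant R_{\max I}^{c_0}\qquad(P,P'\in\CC).
\end{equation}

The finite-dimensional space $k\oplus\Hom_k(G,\mathbb G_a)\subset k[G]$ is a representation of $G$ under right translation: $g\cdot f=f+f(g)$ for a homomorphism $f$. Let $\BW$ be this representation in case (b). In case (a), let $\BW$ be its direct sum with the exterior algebra of $\mathfrak g=\operatorname{Lie}G$. Fix a basis of $\BW$. For $v\notin S$, the group $K_v$ preserves $\|\cdot\|_v$ on $\BW\otimes k_v$.

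For $0\neq w\in\BW$, let $m_\alpha^\pm(w)\in\mathbb Z$ be the largest order of pole along $D_\alpha$ of a coordinate of $g\mapsto g^{\pm1}w$. Define
\[
N_{\alpha,v}^\pm(w):=\{g\in E_{\alpha,v}:\|g^{\pm1}w\|_v<q_v^{m_\alpha^\pm(w)}\}.
\]
The set $N^+_{\alpha,v}(w)$ is left invariant, and in case (a) the set $N^-_{\alpha,v}(w)$ is right invariant. Apply Lemma \ref{le:val} to the span $\CL$ of the matrix coefficients of $g^{\pm1}$ on $\BW$, which contains $k\oplus\Hom_k(G,\mathbb G_a)$. Fix $0<\eta<\min(\eta_0,1)$ so small that at most $O(q_v^{1/2})$ vectors $w$ have size $\leqslant q_v^\eta$. For these $w$,
\begin{equation}\label{eq:Npm}
\tau_v(N_{\alpha,v}^\pm(w))\ll q_v^{-2}.
\end{equation}

In case (a), a point $P$ fitting the ladder is \emph{generic at $i$} if, for $v=v_i(P)$, it lies in no $N^-_{\alpha_i,v}(w)$ with $\sz(w)\leqslant q_v^\eta$. The excluded set is right invariant and has measure $O(q_v^{-3/2})$. In case (b) every point counts as generic. An $I$-cluster is \emph{generic} if all its points are generic at every $i\in I$.

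The \emph{degree} of a closed subset of $G_{\overline k}$ is the sum of the degrees of its irreducible components in the space of matrices. The main result of this section is the following.

\begin{proposition}\label{prop:NC}
Let $\Lambda$ be large enough. There are a positive multiple $\ell$ of $\#\CA$ and a constant $C_0>0$ with the following property. Let $I$ consist of $\ell$ consecutive indices. Then a generic $I$-cluster contained in a closed subset $\Sigma\subsetneq G_{\overline k}$ of degree $\leqslant t$ has density $\ll t^{C_0}R_{\min I}^{-1/2}$.
\end{proposition}

We deduce it from the case of cosets. Put $\ell_0:=(\dim\BW+1)\#\CA$.

\begin{lemma}\label{le:coset}
Let $\Lambda$ be large enough, let $I$ consist of $\ell_0$ consecutive indices, and let $L\neq G$ be a connected closed $k$-subgroup. A generic $I$-cluster, all of whose quotients $P'P^{-1}$ lie in $L$, has density $\ll R_{\min I}^{-1/2}$, uniformly in $L$.
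\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:NC} assuming Lemma \ref{le:coset}]
We show by induction on $e<d$ that the density is $\ll t^{O(1)}R_{\min I}^{-1/2}$ whenever $\dim\Sigma\leqslant e$ and $I$ consists of at least $(e+1)\ell_0$ consecutive indices. Then $\ell=d\ell_0$ will do. The case $\Sigma=\varnothing$ is trivial.

At the cost of a factor $t$, we may assume that $\Sigma$ is irreducible of dimension $e$. If $\Sigma$ is not defined over $k$, the cluster lies in the intersection of $\Sigma$ with a different Galois conjugate. This has smaller dimension and degree $\leqslant t^2$, so induction applies.

Assume then that $\Sigma$ is defined over $k$, and let $L:=\{g:g\Sigma=\Sigma\}$. This is a $k$-subgroup of dimension $\leqslant e$. The set $\Sigma$ is cut out by polynomials of degree $\leqslant t$. Hence $L=\bigcap_{x\in\Sigma}\Sigma x^{-1}$ is also cut out in $G$ by such polynomials. By B\'ezout's inequality (see \cite{Heintz}), $L$ has $\ll t^{O(1)}$ components.

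Write $I=I'\sqcup I''$, where $I'$ consists of the first $\ell_0$ indices, and put $R':=R_{\max I'}$. Let $\delta\in G(k)\setminus L$ have size $\leqslant R'^{c_0}$. Then $\Sigma\cap\delta^{-1}\Sigma$ has dimension $<e$ and degree $\leqslant t^2$. It is empty if $e=0$. Otherwise, by induction applied to the $I''$-slices, the points of the cluster lying on it have density $\ll t^{O(1)}R'^{-\Lambda/2}$. There are $R'^{O(1)}$ such $\delta$, with an exponent independent of $\Lambda$. So for large $\Lambda$, removing all these points costs a density $\ll t^{O(1)}R'^{-1/2}$.

Let $P,P'$ be remaining points in the same $I'$-slice, and let $\delta=P'P^{-1}$. Then $P\in\Sigma\cap\delta^{-1}\Sigma$, so $\delta\in L$ by \eqref{eq:quot}. Each $I'$-slice of the remainder therefore splits into $\ll t^{O(1)}$ clusters whose quotients lie in the identity component of $L$. Lemma \ref{le:coset} applies to each of them.
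\end{proof}

\subsection{Proof of Lemma \ref{le:coset}}
\textbf{Step I.} We claim that $L$ stabilises a $k$-line in $\BW$ which is not $G$-stable, or else that we are in case (a) and $L$ is killed by a non-trivial character of $G_{\overline k}$.

Let $\mathfrak l=\operatorname{Lie}L$. In case (b), nilpotency gives $\mathfrak l+[\mathfrak g,\mathfrak g]\neq\mathfrak g$. So some non-zero $f\in\Hom_k(G,\mathbb G_a)$ kills $L$, and we take the line $kf$.

Consider case (a). If $L$ is not normal, take the top exterior power of $\mathfrak l$. If $L$ is normal and $\mathfrak g/\mathfrak l$ is not abelian, then some $k$-line of $\mathfrak g/\mathfrak l$ is not an ideal. Its preimage in $\mathfrak g$ is $L$-stable but not $G$-stable, and we take the top exterior power of the preimage. Finally, if $G/L$ is commutative, it is the product of a torus and a vector group. Then $L$ is killed by a non-trivial character or by a non-zero $f$ as above.

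\textbf{Step II.} Suppose that we are in case (a) and that a character $\chi\neq1$ kills $L$. Then so do its Galois conjugates. Choose $\alpha$ such that $\chi$ has a pole along a geometric component of $D_\alpha$. Every geometric component of $D_\alpha$ is then a pole of some conjugate of $\chi$. The character group is finitely generated, so the divisors of all characters spread out simultaneously. It follows that at any point of $G(k)\cap E_{\alpha,v}$, some conjugate of $\chi$ takes a value which is not a unit above $v$. Thus $L(k)\cap E_{\alpha,v}=\varnothing$.

Take $i\in I$ with $\alpha_i=\alpha$, and let $P,P'$ lie in the same $\{i\}$-slice. If $v:=v_i(P')\neq v_i(P)$, then $P\in K_v$ and so $P'P^{-1}\in E_{\alpha,v}$, which is impossible. So $v_i$ is constant on each $\{i\}$-slice, and \eqref{eq:oneplace} gives the lemma.

\textbf{Step III.} Suppose that $L$ acts by a character $\chi$ on a line of $\BW$ which is not $G$-stable. We replace this line by one of small size. Cut $I$ into consecutive blocks $J_1,\ldots,J_{\dim\BW+1}$ of length $\#\CA$. Put $T_j:=R_{\max J_j}$ and
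\[
\BW_j:=\{w\in\BW:\delta w=\chi(\delta)w\text{ for all }\delta\in L(k)\text{ with }\sz(\delta)\leqslant T_j^{c_0}\}.
\]
These subspaces decrease and contain the given line, so $\BW_j=\BW_{j+1}$ for some $j$. Since $\chi(\delta)$ is an eigenvalue of $\delta$, the space $\BW_j$ is defined by linear equations of size $T_j^{O(1)}$. By Cramer's rule it has a basis of size $T_j^{O(1)}$.

If all these basis vectors and their pairwise sums spanned $G$-stable lines, then $G$ would act on $\BW_j$ by scalars, which is false. So there is $0\neq w\in\BW_{j+1}$ such that $kw$ is not $G$-stable and, for large $\Lambda$,
\[
\sz(w)\leqslant T_j^{O(1)}\leqslant R_{\min J_{j+1}}^\eta.
\]
By \eqref{eq:quot}, $w$ is an eigenvector of $P'P^{-1}$ whenever $P,P'$ lie in one $\{i\}$-slice with $i\in J_{j+1}$. It suffices to find such an $i$ for which every $\{i\}$-slice has density $\ll R_i^{-1/2}$.

\textbf{Step IV, case (a).} There is $\alpha$ with $m_\alpha^+(w)+m_\alpha^-(w)>0$. Otherwise $g\mapsto gw\otimes g^{-1}w$ would be regular on $X$, hence constant, and $kw$ would be $G$-stable. Take $i\in J_{j+1}$ with $\alpha_i=\alpha$.

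Fix a point $P$ of an $\{i\}$-slice. Let $P'$ be another point of it with $v:=v_i(P')\neq v_i(P)$, and put $\delta=P'P^{-1}$. Then $P\in K_v$ and $\delta\in E_{\alpha,v}$. As $w$ is an eigenvector of $\delta$, we have $\|\delta w\|_v\|\delta^{-1}w\|_v=\|w\|_v^2=1$. As $P'$ is generic,
\[
\|\delta^{-1}w\|_v=\|P'^{-1}w\|_v\geqslant q_v^{m_\alpha^-(w)}.
\]
Hence $\|\delta w\|_v<q_v^{m_\alpha^+(w)}$, that is, $P'\in N^+_{\alpha,v}(w)P$. By \eqref{eq:Npm}, this leaves a proportion $O(1/q_v)$ of the cosets $K_vg\subset E_{\alpha,v}$. The points $P'$ with $v_i(P')=v_i(P)$ are covered by \eqref{eq:oneplace}. So the slice has density $\ll R_i^{-1/2}$.

\textbf{Step IV, case (b).} Here $\chi=1$, and $w$ is the sum of a constant and a non-zero homomorphism $f:G\to\mathbb G_a$. Choose $\alpha$ such that $w$ has a pole along $D_\alpha$, and $i\in J_{j+1}$ with $\alpha_i=\alpha$. Write $\CV_i=\{v\}$. The equation $\delta w=w$ means $f(\delta)=0$, so the function $w$ takes a single value $y$ on each $\{i\}$-slice. Since $w$ has small size, $f(K_v)\subset\CO_v$. So the cosets $K_vP'$ of the points of the slice lie in $\{g\in E_{\alpha,v}:w(g)\in y+\CO_v\}$. By Lemma \ref{le:val} (2), the slice has density $O(1/q_v)$. \qed

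\section{Resampling}\label{se:resampling}
\begin{definition}
A non-empty finite set $A\subset G(k)$ is \emph{$M$-spread} if every non-zero $f\in k[G]$ of degree $\leqslant M$ vanishes at no more than $\#A/M$ points of $A$.
\end{definition}

This property is preserved by translating $A$ and by decreasing $M$. Put $\sigma:=1/(8C_0+8)$.

Consider a ladder of length $b\ell$ with $b\leqslant4$. Cut its indices into consecutive blocks $I_1,\ldots,I_b$ of length $\ell$, and let $R_j^-$ and $R_j^+$ be the smallest and largest scales in $I_j$. A tuple $(A_1,\ldots,A_b)$ is \emph{admissible} if, for each $j$,
\begin{itemize}
\item $A_j$ is $(R_j^-)^\sigma$-spread;
\item the elements of $A_j$ have size $\leqslant(R_j^+)^{c_0}$, and lie in $K_v$ for all $v\notin S$ outside the windows of the ladder.
\end{itemize}

\begin{theorem}\label{thm:resampling}
Let $\Lambda$ be large enough, and let $\CB\subset G(k)$ be a set of points of height $\leqslant B$. Suppose that
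\[
\Pr_{\delta_j\in A_j}(\delta_1\cdots\delta_bP\in\CB)\leqslant\theta
\]
for every $P\in G(k)$ and every admissible tuple. Then the number of points of $\CB$ fitting the ladder is $\ll(\theta+R_1^{-1/4})\varpi\FB$.
\end{theorem}

\subsection{Ingredients of the proof of Theorem \ref{thm:resampling}}
For $P_0\in G(k)$ fitting the ladder, let the \emph{box} $\CR(P_0)$ be the set of all $P\in G(k)$ fitting the ladder such that $PP_0^{-1}$ lies in $\Omega$, and lies in $K_v$ for all $v\notin S$ outside the windows. It is a cluster for the full set of indices.

Fix a box $\CR$. For $P\in\CR$ and $0\leqslant j\leqslant b$, write the $(I_1\cup\cdots\cup I_j)$-slice of $\CR$ through $P$ as $\CN_j(P)P$. In particular $\CN_0(P)=\{1\}$. The key point is that few sets $\CN_j(P)$ occur.

\begin{lemma}\label{le:shapes}
For $j\geqslant1$, the set $\CN_j(P)$ takes at most $(R_j^+)^{O(1)}$ values as $P$ runs through $\CR$. The exponent is independent of $\Lambda$.
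\end{lemma}
\begin{proof}
Put $R=R_j^+$, and let $\CV$ be the union of the windows in the first $j$ blocks. By \eqref{eq:quot}, $\CN_j(P)$ is contained in the set $\Delta$ of elements of $G(k)$ of size $\leqslant R^{c_0}$ which lie in $\Omega_f$ and in $K_v$ for all $v\notin S\cup\CV$. We have $\#\Delta\leqslant R^{O(1)}$. An element $\delta\in\Delta$ lies in $\CN_j(P)$ exactly when
\begin{itemize}
\item[(i)] $\delta P$ satisfies the fitting conditions at the places of $\CV$, and
\item[(ii)] $\delta PP_0^{-1}\in\Omega_\infty$.
\end{itemize}

Let $K_v':=K_v$ in case (a), and $K_v':=\{u\in K_v:u\equiv1\bmod\mathfrak m_v^{2c}\}$ in case (b). The fitting conditions are invariant under right multiplication by $K_v'$. This is clear in case (a). In case (b) the only condition at $v$ is $g\in E_{\alpha_i,v}$, and \eqref{eq:norm} shows that $gug^{-1}\in K_v$ for $u\in K_v'$.

So (i) depends on $P$ only through the places $v=v_i(P)\in\CV$ and the cosets $PK_v'$ at these places. By \eqref{eq:norm}, such a coset is determined by the entries of $P$ in $\mathfrak m_v^{-c}/\mathfrak m_v^{3c}$. This gives $R^{O(1)}$ possibilities.

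Condition (ii) is a quadratic inequality in the real coordinates of $PP_0^{-1}$. It is therefore a linear inequality in a bounded number of monomials. An arrangement of $\#\Delta$ hyperplanes in a space of bounded dimension has $R^{O(1)}$ faces. So there are $R^{O(1)}$ possibilities for the set of $\delta\in\Delta$ satisfying (ii).
\end{proof}

For $1\leqslant j\leqslant b$, call $P,P'\in\CR$ \emph{$j$-equivalent} if they lie in the same $I_j$-slice and $\CN_{j-1}(P)=\CN_{j-1}(P')$. Write the $j$-equivalence class of $P$ as $A_j(P)P$.

\begin{lemma}\label{le:identity}
For every $\CB\subset G(k)$,
\[
\#(\CB\cap\CR)=\sum_{P\in\CR}\ \Pr_{\delta_j\in A_j(P)}(\delta_1\cdots\delta_bP\in\CB).
\]
\end{lemma}
\begin{proof}
Let $P,P'$ be $j$-equivalent. Right multiplication by $P^{-1}P'$ maps the $(I_1\cup\cdots\cup I_{j-1})$-slice through $P$ onto the one through $P'$, and it preserves quotients. It therefore respects all smaller slices, the sets $\CN_{i-1}$ and $i$-equivalence, for $i<j$. Hence
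\begin{equation}\label{eq:indep}
A_i(P')=A_i(P)\qquad(i<j).
\end{equation}

Start from a uniformly distributed $P\in\CR$. Replace it by a random point of its $b$-equivalence class, then replace the result by a random point of its $(b-1)$-equivalence class, and so on. Each step preserves the uniform distribution on $\CR$. By \eqref{eq:indep}, the final point is $\delta_1\cdots\delta_bP$, where, given $P$, the $\delta_j$ are independent and uniform on $A_j(P)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:resampling}}
Put $\mathsf E:=\prod_i\#\CE_i$. For $P_0\in\CB$ fitting the ladder, let $\mathbf R(P_0)$ be the set of $g\in G(\RA)$ fitting the ladder such that $gP_0^{-1}$ lies in $\Omega_0$ at $S$, and lies in $K_v$ at all $v\notin S$ outside the windows. This set has volume $\vol(\Omega_0)\mathsf E$. On both $\mathbf R(P_0)$ and $\CR(P_0)$ we have $\lambda=\lambda(P_0)+O(1)$, because $\log q_v$ varies by at most $\log2$ within a window. So for a constant $C$, we have $\mathbf R(P_0)\subset\mathbf B_C$ and the points of $\CR(P_0)$ have height $\leqslant CB$.

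Choose a maximal family of centres $P_0$ for which the sets $\mathbf R(P_0)$ are disjoint. Since $\Omega_0^{-1}\Omega_0\subset\Omega$, the corresponding boxes cover the points of $\CB$ fitting the ladder. By Proposition \ref{prop:volume}, summed over the choices of one place in each window,
\begin{equation}\label{eq:boxes}
\mathsf E\cdot\#\{\text{centres}\}\ll\varpi\FB.
\end{equation}
A point $P$ lies in $O(1)$ of these boxes. Indeed, for the centres concerned, the sets $\Omega_0P_0\subset G(k_S)$ are disjoint and contained in $\Omega_0\Omega^{-1}P$.

Apply Lemma \ref{le:identity} to each box. A box has at most $\mathsf E$ points. So by \eqref{eq:boxes}, the points $P$ for which $(A_j(P))_j$ is admissible contribute $\ll\theta\varpi\FB$ in total. The second condition for admissibility always holds, by \eqref{eq:quot}. It remains to count, for each $j$, the points whose $j$-equivalence class $\CK$ is not $M$-spread, where $R:=R_j^-$ and $M:=R^\sigma$.

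More than $\#\CK/M$ points of such a class lie on a hypersurface of $G$ of degree $O(M)$. Let $\CK'\subset\CK$ consist of the points which fail to be generic at some $i\in I_j$. By Proposition \ref{prop:NC} and the choice of $\sigma$,
\[
\#\CK\ll R^{1/8}\#\CK'+R^{-3/8}\prod_{i\in I_j}\#\CE_i.
\]
By Lemma \ref{le:shapes}, for large $\Lambda$ each $I_j$-slice contains at most $R^{1/8}$ classes. So the second term contributes $\ll R^{-1/4}\mathsf E$ for each box, and $\ll R^{-1/4}\varpi\FB$ in total.

The first term vanishes in case (b). In case (a), Proposition \ref{prop:volume} for right invariant sets shows that $\ll R^{-1/2}\varpi\FB$ points of height $\leqslant CB$ fit the ladder and fail to be generic at some $i\in I_j$. As the boxes have bounded overlap, the first term contributes $\ll R^{-3/8}\varpi\FB$. Since $R\geqslant R_1$, the theorem follows. \qed

\section{The geometric sieve for group compactifications}\label{se:sieve}
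We now fix $\Lambda$ and prove Theorem \ref{thm:sieve}. Let $Z_0:=\bigcap_{g\in G(\overline k)}gZ$, which is defined over $k$. Its closure $\CZ_0$ in $\CX$ is $\CG$-stable. We say that $P\in G(k)$ is \emph{bad at $v$} if $P\bmod v$ lies in $\CZ$ but not in $\CZ_0$.

\subsection{Two versions of the sieve for random products}
In the next two statements $c_1\in(0,\frac12)$ is a small constant, specified in Lemma \ref{le:single}, and $M$ is larger than a suitable constant.

\begin{proposition}\label{prop:large}
Let $M\leqslant Y\leqslant B$. Let $A_1,A_2$ be $M$-spread sets whose elements have size $\leqslant Y^{c_1}$, and let $P\in G(k)$. The probability that $\delta_1\delta_2P$ has height $\leqslant B$ and is bad at some $v$ with $q_v\geqslant Y$ is $\ll M^{-1/4}\log B$.
\end{proposition}

\begin{proposition}\label{prop:medium}
Let $M\leqslant Y$, $h\geqslant\log Y$ and $\CV:=\{v:Y\leqslant q_v<Y^2\}$. Let $A_1$ be an $M$-spread set whose elements have size $\leqslant Y^{c_1}$. Let $A_2,A_3,A_4$ be $Y^{3d}$-spread sets whose elements have size $\leqslant e^h$ and lie in $K_v$ for all $v\in\CV$. Let $P\in G(k)$ satisfy $\#\{v\in\CV:P\notin K_v\}\leqslant\log Y$. Then the probability that $\delta_1\delta_2\delta_3\delta_4P$ is bad at some $v\in\CV$ is $\ll hM^{-1/6}$.
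\end{proposition}

\subsection{Proof of Theorem \ref{thm:sieve} assuming Propositions \ref{prop:large} and \ref{prop:medium}}
We may assume $\varepsilon<1$. By Proposition \ref{prop:volume} there are $O(\FB)$ points of height $\leqslant B$, and the quantity to be estimated decreases with $N$. So it suffices to prove the bound $\FB(\log N)^{-1+\varepsilon}$ when $N$ is large and $N\leqslant B$.

Reduction into $\CZ_0$ at $v$ is a left invariant condition of measure $O(q_v^{-2})$. By Proposition \ref{prop:volume}, it holds at some $v$ with $q_v\geqslant N$ for $O(\FB/N)$ points. It remains to count bad points.

Take $\kappa$ from Proposition \ref{prop:ladder} with $m=3\ell$. By truncating ladders, it also works for $m=\ell$ and $m=2\ell$. Put $Y_j:=N^{2^j}$, and let $j_0\geqslant0$ be least with $\log Y_{j_0}\geqslant(\log B)^{\kappa/2}$. Then $Y_{j_0}\leqslant B$. For $Y=Y_j$ with $j\leqslant j_0$, put
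\[
T:=Y^{c_1/c_0},\qquad M:=\exp(\sigma(\log T)^\kappa).
\]
Then $M\leqslant Y$, and $M$ grows faster than every power of $\log Y$. Note also that the ladders of length $m$ with all scales $\leqslant T'$ have total weight $\ll(\log\log T')^m$.

First let $Y=Y_{j_0}$. Let $\CB$ be the set of points of height $\leqslant B$ which are bad at some $v$ with $q_v\geqslant Y$. All but $O(\FB(\log Y)^{-1+\varepsilon})$ of them fit a ladder of length $2\ell$ with scales in $[\exp((\log T)^\kappa),T]$. For such a ladder, admissible pairs satisfy the hypotheses of Proposition \ref{prop:large}. Summing Theorem \ref{thm:resampling} over the ladders gives
\[
\#\CB\ll\FB(\log Y)^{-1+\varepsilon}+\FB M^{-1/4}(\log B)(\log\log Y)^{2\ell}\ll\FB(\log Y)^{-1+\varepsilon},
\]
because $\log B\leqslant(\log Y)^{2/\kappa}$.

Next let $Y=Y_j$ with $j<j_0$, and let $\CV=\{v:Y\leqslant q_v<Y^2\}$. We have $\sum_{v\in\CV}q_v^{-1}\ll1$. By Proposition \ref{prop:volume} and Markov's inequality, only $O(\FB/\log Y)$ points of height $\leqslant B$ lie outside $K_v$ for more than $\log Y$ places $v\in\CV$. Let $\CB$ be the set of the other points of height $\leqslant B$ which are bad at some $v\in\CV$.

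Put $T':=\exp((\log Y)^{2/\kappa})\leqslant B$, and apply Proposition \ref{prop:ladder} to both $T$ and $T'$. All but $O(\FB(\log Y)^{-1+\varepsilon})$ points fit a ladder of length $4\ell$ whose first $\ell$ scales lie in $[\exp((\log T)^\kappa),T]$, and whose other scales lie in $[\exp((\log Y)^2),T']$. No window of this ladder meets $\CV$. So admissible quadruples satisfy the hypotheses of Proposition \ref{prop:medium} with $h=c_0\log T'$. Moreover, $\delta_1\cdots\delta_4P$ can lie in $\CB$ only if $P$ satisfies the hypothesis of that proposition. Theorem \ref{thm:resampling} gives
\[
\#\CB\ll\FB(\log Y)^{-1+\varepsilon}+\FB M^{-1/6}(\log T')(\log\log T')^{4\ell}\ll\FB(\log Y)^{-1+\varepsilon}.
\]
Summing over $j\leqslant j_0$ proves the theorem, since $\log Y_j=2^j\log N$. \qed

\subsection{Estimate at a single place}
\begin{lemma}\label{le:single}
There is $c_1\in(0,\frac12)$ such that the following holds for $M$ large and $Y\geqslant M$. Let $A$ be an $M$-spread set whose elements have size $\leqslant Y^{c_1}$. Then, for every $Q\in G(k)$ and every $v$ with $q_v\geqslant Y$,
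\[
\Pr_{\delta\in A}(\delta Q\text{ is bad at }v)\leqslant1/M.
\]
\end{lemma}
\begin{proof}
Cover $X\setminus Z_0$ by finitely many affine open sets $X'$. For a fixed large $t$, the set $\{(g,x)\in G\times X':gx\in Z\}$ is defined by finitely many equations
\[
\sum_{\mu\in\FM_t}\phi_{i,\mu}(x)\mu(g)=0,\qquad\phi_{i,\mu}\in k[X'].
\]
By the definition of $Z_0$, the $\phi_{i,\mu}$ have no common zero on $X'$. All of this spreads out. So for each $x\in(\CX\setminus\CZ_0)(\BF_v)$, the vectors $(\mu(g))_{\mu\in\FM_t}$ with $g\in\CG(\BF_v)$ and $gx\in\CZ$ lie in a hyperplane of $\BF_v^{s_t}$.

The elements of $A$ have size $<q_v$, so $A\subset K_v$. We may therefore assume that $x:=Q\bmod v$ is not in $\CZ_0$. Form the matrix with rows $(\mu(\delta))_{\mu\in\FM_t}$, where $\delta$ runs over the elements of $A$ with $\delta Q$ bad at $v$. Its $s_t\times s_t$ minors vanish modulo $v$ and have size $\ll Y^{c_1ts_t}$. For small $c_1$ this size is less than $q_v$, so the minors vanish by \eqref{eq:product}. Hence a non-zero element of $k[G]_t$ vanishes at all these $\delta$. As $M\geqslant t$, the lemma follows.
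\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}
\textbf{Step I.} Let $K:=\lfloor M^{1/2}\rfloor$ and $\gamma_1,\ldots,\gamma_K\in A_1$. We construct a non-zero function
\[
F=\sum_{\mu\in\FM_t}c_\mu\mu,\qquad t\ll K^{1/2},\quad c_\mu\in\mathbb Z,\quad|c_\mu|\leqslant Y^t,
\]
which vanishes on every $\gamma_i^{-1}(Z\cap G)$.

For each geometric component $Z'$ of $Z\cap G$, fix a finite surjective linear projection $Z'\to\mathbb A^e$, where $e\leqslant d-2$. Let $\Gamma_t$ be the union of the preimages of the grids $\{0,1,\ldots,t\deg Z'\}^e$. If a polynomial of degree $\leqslant t$ is non-zero on $Z'$, its zero set in $Z'$ projects into the zero set of a non-zero polynomial of degree $\leqslant t\deg Z'$. The latter cannot contain the grid. So a polynomial of degree $\leqslant t$ which vanishes on $\Gamma_t$ vanishes on $Z\cap G$.

We have $\#\Gamma_t\ll t^{d-2}$. By the equations of integral dependence, a fixed integer multiple of each $z\in\Gamma_t$ has entries which are algebraic integers of bounded degree, with conjugates $\ll t^{O(1)}$. Suppose $t\leqslant Y$. For each $i$ there is then a positive integer $a_i\leqslant Y^{O(1)}$ such that the entries of $a_i\gamma_i^{-1}z$ are algebraic integers with conjugates $\leqslant Y^{O(1)}$.

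Let the $c_\mu$ range over the integers in $[0,Y^t]$. Each number $a_i^tF(\gamma_i^{-1}z)$ is an algebraic integer of bounded degree with conjugates $\leqslant Y^{O(t)}$. Counting minimal polynomials, it takes at most $Y^{O(t)}$ values. So the collection of all these numbers takes at most $Y^{O(Kt^{d-1})}$ values, whereas there are more than $Y^{ts_t}$ choices of $F$. Take $t$ to be a large constant multiple of $K^{1/2}$. Then two choices give the same collection, and their difference is the required function. As $M$ is large, $t\leqslant M\leqslant Y$.

\textbf{Step II.} We may assume that some $\delta_1\delta_2P$ has height $\leqslant B$. Then \eqref{eq:height} shows that $Q:=\delta_2P$ has size $B^{O(1)}$ for every $\delta_2\in A_2$. Draw $\gamma_1,\ldots,\gamma_K\in A_1$ and $\delta_2\in A_2$ at random, and let $F$ be given by Step I. It depends only on the $\gamma_i$. Since $A_2$ is $M$-spread, $F(Q)=0$ with probability $\leqslant1/M$.

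For each pair $(\gamma,Q)$ such that $\gamma Q$ is bad at some place of norm $\geqslant Y$, fix one such place $v(\gamma,Q)$. Suppose that $v=v(\gamma_i,Q)$ is defined and $Q\in K_v$. The polynomial $F(\gamma_i^{-1}\,\cdot\,)$ has $v$-integral coefficients and vanishes on $Z\cap G$, hence on its closure. Evaluating it at $\gamma_iQ$ gives $F(Q)\equiv0\bmod v$. There are $O(\log B)$ places with $Q\notin K_v$, and $\log\sz(F(Q))\ll t\log B$. So if $F(Q)\neq0$, then by \eqref{eq:product} the places $v(\gamma_i,Q)$ take $O(t\log B)$ distinct values.

The number of $i$ for which $v(\gamma_i,Q)$ is defined is at most the number of distinct values plus the number of pairs $i<j$ with $v(\gamma_i,Q)=v(\gamma_j,Q)$. By Lemma \ref{le:single}, each such coincidence has probability $\leqslant1/M$. Let $p$ be the probability in the proposition. Taking expectations gives
\[
Kp\ll\frac KM+t\log B+\frac{K^2}M.
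\]
Hence $p\ll M^{-1/4}\log B$. \qed

\subsection{Proof of Proposition \ref{prop:medium}}
By a \emph{translate at $v$} we mean a set $g\cdot(\CZ\cap\CG)(\BF_v)\cdot g'$ with $g,g'\in\CG(\BF_v)$.

\begin{lemma}[Larger sieve]\label{le:larger}
Let $t\geqslant1$ be an integer and $h\geqslant1$. Let $A$ be a $2s_t$-spread set whose elements have size $\leqslant e^h$ and lie in $K_v$ for all $v\in\CV$. Then there are subsets $A^v\subset A$, $v\in\CV$, such that
\[
\sum_{v\in\CV}\Pr_{\delta\in A}(\delta\in A^v)\ll th\quad\text{and}\quad\Pr_{\delta\in A}(\delta\notin A^v,\ \delta\bmod v\in\mathfrak z)\ll t^{-2}
\]
for every $v\in\CV$ and every translate $\mathfrak z$ at $v$.
\end{lemma}
\begin{proof}
We may assume $Z\cap G\neq\varnothing$. Write $s=s_t$. The polynomials of degree $\leqslant t$ over $\CO_S$, restricted to $\CZ\cap\CG$, form a torsion-free module of rank $s'\ll t^{d-2}$. Translations are linear. So for any translate $\mathfrak z$ at $v$, the vectors $(\mu(g))_{\mu\in\FM_t}$ with $g\in\mathfrak z$ span a space of dimension $\leqslant s'$ over $\BF_v$.

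Fix $v$. As long as some translate contains the reductions of at least $(4s'/s)\#A$ elements of $A$ which have not yet been removed, remove these elements. This produces disjoint sets $A^{v,1},A^{v,2},\ldots$, whose union we call $A^v$. The second bound holds because $s'/s\ll t^{-2}$.

Draw $\gamma_1,\ldots,\gamma_s\in A$ at random and put $\Delta:=\det(\mu(\gamma_j))_{j,\mu}$. Conditionally on any one $\gamma_j$, we have $\Delta\neq0$ with probability at least $\frac12$. Indeed, that row is non-zero because $1\in k[G]_t$. Since $A$ is $2s$-spread, each further row lies in the span of the rows exposed before it with probability $\leqslant1/(2s)$.

Let $N_{v,i}$ be the number of $j$ with $\gamma_j\in A^{v,i}$. The matrix has corank at least $\sum_i(N_{v,i}-s')$ modulo $v$, so $\ord_v\Delta\geqslant\sum_i(N_{v,i}-s')$. By the previous paragraph,
\[
\mathbb E\big[1_{\Delta\neq0}(N_{v,i}-s')\big]\geqslant\frac s2\frac{\#A^{v,i}}{\#A}-s'\geqslant\frac s4\frac{\#A^{v,i}}{\#A}.
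\]
On the other hand, if $\Delta\neq0$, then \eqref{eq:product} gives
\[
\sum_{v\in\CV}\ord_v\Delta\ll\log\sz(\Delta)\ll\log s!+sth\ll sth.
\]
Summing over $v$ and $i$ proves the first bound.
\end{proof}

We now prove the proposition. Let $t$ run over the powers of two from $t_0\asymp M^{1/2}$ to $t_1\asymp Y^2$. Since $2s_{t_1}\leqslant Y^{3d}$, Lemma \ref{le:larger} gives sets $A_j^v(t)\subset A_j$ for $j=2,3,4$. Call $v$ \emph{$t$-heavy} if $\#A_j^v(t)>t^{-2/3}\#A_j$ for some $j$. There are $O(t^{5/3}h)$ such places. Put
\[
p_v:=\max_{\mathfrak z}\Pr(\delta_2\delta_3\delta_4\bmod v\in\mathfrak z),
\]
where $\mathfrak z$ runs over the translates at $v$.

If $v$ is not $t$-heavy, then $p_v\ll t^{-2}$. Indeed, by independence, all three $\delta_j$ lie in their sets $A_j^v(t)$ with probability $\leqslant t^{-2}$. Otherwise, if the product reduces into $\mathfrak z$, some $\delta_j\notin A_j^v(t)$ reduces into a translate determined by the other two factors. This has probability $O(t^{-2})$.

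Let $\CV_0$ be the set of $t_0$-heavy places. A place outside $\CV_0$ which is never heavy has $p_v\ll t_1^{-2}$. If it is heavy for the first time at $t>t_0$, it is not $t/2$-heavy, so $p_v\ll t^{-2}$. Therefore
\[
\sum_{v\in\CV\setminus\CV_0}p_v\ll Y^2t_1^{-2}+\sum_{t>t_0}t^{5/3}h\cdot t^{-2}\ll hM^{-1/6}.
\]
If $P\in K_v$ and $\delta_1\delta_2\delta_3\delta_4P$ is bad at $v$, then $\delta_2\delta_3\delta_4$ reduces into the translate $\delta_1^{-1}(\CZ\cap\CG)(\BF_v)P^{-1}$. So the last display bounds the contribution of the places $v\notin\CV_0$ with $P\in K_v$.

There remain $O(t_0^{5/3}h+\log Y)=O(hM^{5/6})$ places. For each of them we condition on $\delta_2,\delta_3,\delta_4$ and apply Lemma \ref{le:single} to $\delta_1$. Their total contribution is $O(hM^{-1/6})$. \qed

\section{Applications to rational points with local conditions}\label{se:app}
We pass from the sieve to infinitely many local conditions in the manner of Poonen and Stoll \cite[Lemma 20]{PS}; see also \cite[\S3.1]{Huang}.

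\subsection{Proof of the Main Theorem}
Assume Principle \ref{prin:MP}. Let $W=X\setminus Z$ and $\CW=\CX\setminus\CZ$. By purity of the Brauer group, $W(\RA)^{\Br}=W(\RA)\cap X(\RA)^{\Br}$. For large $N$ put
\[
W_N:=\{x\in W(\RA):x_v\in\CW(\CO_v)\text{ whenever }q_v\geqslant N\}.
\]
These are open subsets of $W(\RA)$ which exhaust it, and the topology of each $W_N$ is the one induced from $X(\RA)$. Each $Z(k_v)$ has measure zero, and $\CW(\CO_v)$ has relative measure $1-O(q_v^{-2})$ in $X(k_v)$. So $W(\RA)$ has full $\omega$-measure.

The rational points of the boundary lie in a closed subset of $X(\RA)$ of measure zero, so their $\mu_B$-measure tends to zero. The other rational points outside $W_N$ are counted by The\-o\-rem \ref{thm:sieve}. Thus
\[
\limsup_{B\to\infty}\mu_B(X(\RA)\setminus W_N)\ll(\log N)^{-1/2}.
\]

Let $O\subset W(\RA)$ be open. Write $O\cap W_N=O'\cap W_N$ with $O'$ open in $X(\RA)$. By Principle \ref{prin:MP} and the Portmanteau theorem, $\liminf\mu_B(O')\geqslant\omega(O')\geqslant\omega(O\cap W_N)$. Hence, for a constant $C$,
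\[
\liminf_{B\to\infty}\mu_B(O)\geqslant\omega(O\cap W_N)-C(\log N)^{-1/2}.
\]
Letting $N\to\infty$ gives $\liminf\mu_B(O)\geqslant\omega(O)$. We also have $\limsup\mu_B(W(\RA))\leqslant\omega(X(\RA))=\omega(W(\RA))$. By the Portmanteau theorem, $\mu_B$ converges weakly to $\omega$ on $W(\RA)$. All these measures are carried by the closed subset $W(\RA)^{\Br}$, so Principle \ref{prin:purity} holds.

The varieties in (1)--(3) satisfy Setting \ref{setting}, after passing to the opposite group if the given action is on the right. They satisfy Principle \ref{prin:MP} by the theorems of \cite{Santens,TTT} recalled in the introduction. \qed

\subsection{Proof of Theorem \ref{thm:fibration}}
By \cite[Proposition 4.1]{LS}, there is a closed $Z\subset X$ of codimension at least two such that $\CW(\CO_v)\subset f(Y(k_v))$ for almost all $v$, where $\CW=\CX\setminus\CZ$. So on each $W_N$, membership of $f(Y(\RA))$ is a condition at finitely many places. Each $f(Y(k_v))$ is semi-algebraic, so its boundary has measure zero (cf.\ \cite[Lemma 3.9]{BBL}). Hence $f(Y(\RA))\cap W(\RA)$ has boundary of measure zero in $W(\RA)$. The limit formula follows from the Main Theorem and from $\mu_B(Z(k))\to0$.

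If $f(Y(\RA))$ does not meet $X(\RA)^{\Br}$, the limit is zero. Suppose instead that $f(y)\in X(\RA)^{\Br}$ for some $y\in Y(\RA)$. The group $\Br(X)/\Br(k)$ is finite, so $X(\RA)^{\Br}$ contains a neighbourhood $\prod_{v\in S'}O_v\times\prod_{v\notin S'}X(k_v)$ of $f(y)$. We may take the finite set $S'$ as large as we like.

Since $Y$ is smooth, we can move each $y_v$, $v\in S'$, slightly into the locus where $f$ is smooth. Then $O_v\cap f(Y(k_v))$ contains a non-empty open set $O_v'$. The set $\prod_{v\in S'}O_v'\times\prod_{v\notin S'}\CW(\CO_v)$ lies in $f(Y(\RA))\cap X(\RA)^{\Br}$ and has positive measure. \qed

\begin{thebibliography}{99}
\bibitem{BT} V. Batyrev and Yu. Tschinkel, \emph{Manin's conjecture for toric varieties}, J. Algebraic Geom. 7 (1998), 15--53.
\bibitem{BBL} M. Bright, T. Browning and D. Loughran, \emph{Failures of weak approximation in families}, Compos. Math. 152 (2016), 1435--1475.
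\bibitem{BHB} T. Browning and D. R. Heath-Brown, \emph{The geometric sieve for quadrics}, Forum Math. 33 (2021), 147--165.
\bibitem{CH} Y. Cao and Z. Huang, \emph{Arithmetic purity of the Hardy--Littlewood property and geometric sieve for affine quadrics}, arXiv preprint (2020).
\bibitem{CLT} A. Chambert-Loir and Yu. Tschinkel, \emph{On the distribution of points of bounded height on equivariant compactifications of vector groups}, Invent. Math. 148 (2002), 421--452.
\bibitem{CLT2} A. Chambert-Loir and Yu. Tschinkel, \emph{Igusa integrals and volume asymptotics in analytic and adelic geometry}, Confluentes Math. 2 (2010), 351--429.
\bibitem{Chen} S. Chen, \emph{Arithmetic purity of strong approximation for complete toric varieties}, Math. Z. 306 (2024), Paper No. 23.
\bibitem{Ekedahl} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.
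\bibitem{Gallagher} P. X. Gallagher, \emph{A larger sieve}, Acta Arith. 18 (1971), 77--81.
\bibitem{GMO} A. Gorodnik, F. Maucourant and H. Oh, \emph{Manin's and Peyre's conjectures on rational points and adelic mixing}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008), 383--435.
\bibitem{Heintz} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.
\bibitem{HV} H. Helfgott and A. Venkatesh, \emph{How small must ill-distributed sets be?}, in Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge Univ. Press, 2009, 224--234.
\bibitem{Huang} Z. Huang, \emph{Equidistribution of rational points and the geometric sieve for toric varieties}, arXiv:2111.01509.
\bibitem{LP} M. Larsen and R. Pink, \emph{Finite subgroups of algebraic groups}, J. Amer. Math. Soc. 24 (2011), 1105--1158.
\bibitem{LS} D. Loughran and A. Smeets, \emph{Fibrations with few rational points}, Geom. Funct. Anal. 26 (2016), 1449--1482.
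\bibitem{Peyre} E. Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. 79 (1995), 101--218.
\bibitem{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999), 1109--1149.
\bibitem{Sansuc} J.-J. Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. Reine Angew. Math. 327 (1981), 12--80.
\bibitem{Santens} T. Santens, \emph{Manin's conjecture for integral points on toric varieties}, Proc. Lond. Math. Soc. 133 (2026), e70203.
\bibitem{TTT} R. Takloo-Bighash, S. Tanimoto and Yu. Tschinkel, \emph{Manin's conjecture for equivariant compactifications of algebraic groups and homogeneous spaces}, arXiv:2612.37749.
\bibitem{Tenenbaum} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.
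\bibitem{Walsh} M. Walsh, \emph{The algebraicity of ill-distributed sets}, Geom. Funct. Anal. 24 (2014), 959--967.
\bibitem{WXZ} D. Wei, F. Xu and Y. Zhu, \emph{Arithmetic purity of strong approximation for toric varieties with constant global sections}, arXiv:2608.28204.
\end{thebibliography}
\end{document}
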